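\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{tikz}
\usepackage[margin=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Int}{int}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Hughes, Kim and Miller that the unlink in $S^4$ of surfaces of genus $m\ge 4$ and $n\ge 0$ has two smooth splitting spheres that are not topologically isotopic in its complement. The spheres bound neighborhoods of an explicit disk and its mirror image, and a single intersection point in a cyclic cover tells them apart. The proof works for all $m\ge 1$ and shows that the spheres are not even homotopic.
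\end{abstract}

\title{Non-isotopic splitting spheres in $S^4$ from a clasp}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note concerns the 3-spheres that separate the two components of a split surface-link in $S^4$. Everything we construct is smooth, but homotopies are only assumed to be continuous.

\begin{definition}
Given disjoint, closed, connected surfaces $L_1,L_2\subset S^4$, we call a 3-sphere embedded in $S^4\setminus(L_1\sqcup L_2)$ a \emph{splitting sphere} if it has $L_1$ on one side and $L_2$ on the other. The link $L_1\sqcup L_2$ is the \emph{unlink} $L_{m,n}$ if $L_1$ and $L_2$ bound 3-dimensional handlebodies of genus $m$ and $n$ on opposite sides of a standard 3-sphere. This determines the link up to isotopy.
\end{definition}

A split 2-component link in $S^3$ has only one splitting sphere up to isotopy. Hughes--Kim--Miller \cite{HKM} discovered that this fails in $S^4$: for $m\ge4$ and $n\ge0$, the unlink $L_{m,n}$ has two smooth splitting spheres that are not topologically isotopic in its complement. Their proof takes place in $S^5$. It starts from a 2-knot that is not doubly slice and shows that the Bing double of an associated 3-knot is not split.

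Later proofs use the barbell diffeomorphisms of Budney--Gabai \cite{BG}. Tatsuoka \cite{Tat} found infinitely many smooth isotopy classes of splitting spheres for $L_{0,0}$, and Kim--Nahm--Tatsuoka \cite[Theorem 4.3]{KNT} found infinitely many whenever one component is unknotted of positive genus. The argument in \cite{KNT} is the simplest earlier one that we know. It constructs the barbell map by spinning an arc, implants it in the link complement, and computes its effect on the homology class of a disk. The case in which one component is a 2-sphere calls for a more complicated barbell \cite[Section 4]{KNT}.

Here we write the spheres down directly, and one argument treats all genera $m\ge1$ and $n\ge 0$.

\begin{theorem}\label{thm:main}
For $m\ge1$ and $n\ge0$, the unlink $L=L_{m,n}$ has smooth splitting spheres $S_+$ and $S_-$ such that the inclusion of $S_-$ is not homotopic in $S^4\setminus L$ to any map into $S_+$. In particular, $S_+$ and $S_-$ are not topologically isotopic in $S^4\setminus L$.
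\end{theorem}

\begin{remark}
Each of $S_\pm$ bounds a smooth 4-ball on both sides. Thus Theorem~\ref{thm:main} contains the main theorem of \cite{HKM}, together with the supplements given there on smoothness and on the genera $(2,2)$, $(2,3)$ and $(3,3)$. Another paragraph of argument gives infinitely many spheres (Corollary~\ref{cor:infinite}). We do not treat $L_{0,0}$.
\end{remark}

The idea is to choose the spheres first and $L_1$ afterwards. A Whitehead curve $c$ around a meridian of $L_2$ bounds a disk with one clasp. Pushing one sheet of the clasp up and the other down in the fourth coordinate gives an embedded disk $D_+$, and the opposite choice gives a disk $D_-$. We thicken these disks to 4-balls $B_\pm$ and let $L_1$ be a thin surface running along $c$. In the infinite cyclic cover of $S^4\setminus L_2$, a lift of $D_-$ meets the \emph{next} lift of $D_+$ exactly once. This intersection prevents $B_-$ from being moved to $B_+$, because distinct lifts of $B_+$ are disjoint.

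Besides transversality and mod 2 intersection numbers, we use only the \emph{disk theorem}: two orientation-preserving smooth embeddings of $B^4$ into a connected, oriented 4-manifold without boundary differ by a compactly supported ambient isotopy (\cite{Pal}, \cite[Chapter 8, Theorem 3.1]{Hir}).

Several of the ideas have precedents. Studying a splitting sphere through a disk bounded by a curve on the link comes from \cite{KNT}, and cyclic covers are used in both \cite{Tat} and \cite{KNT}. The linking of adjacent lifts of the Whitehead curve is classical; it is what the $\eta$-function of Kojima--Yamasaki \cite{KY} records, and the Whitehead link was put to four-dimensional use by Fenn--Rolfsen \cite{FR}. The pair $D_\pm$ is similar in spirit to Gabai's self-referential disks \cite{Gab}. Lemma~\ref{lem:obstruction} is a variant of Hopf's method of linking preimages \cite{Hop}. What we add is the direct construction of the spheres and the observation that this method distinguishes them.

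\subsection*{Organization}
Section~\ref{sec:disks} defines the two disks, and Section~\ref{sec:obstruction} gives the homotopy obstruction. Section~\ref{sec:construct} combines them to prove Theorem~\ref{thm:main}.

\section{Clasp disks}\label{sec:disks}

Write $\R^4=\R\times\mathbb{C}\times\R$, and consider the translation and reflection
\[
\tau(x,z,t)=(x+5,z,t),\qquad \rho(x,z,t)=(x,z,-t).
\]

\begin{definition}
Let $\wt D_\pm\subset\R^4$ be the image of the disk $\{u^2+v^2\le 9\}\subset\R^2$ under
\[
f_\pm(u,v)=\bigl(u,\ ve^{iu},\ \pm u(9-u^2-v^2)\bigr).
\]
\end{definition}

The first two coordinates of $f_\pm$ already embed the disk, as a piece of a helicoid. So $\wt D_+$ and $\wt D_-=\rho(\wt D_+)$ are smoothly embedded. They have the same boundary $\wt c$, which lies in $\{t=0\}$.

\begin{lemma}\label{lem:disks}
\leavevmode
\begin{enumerate}
\item The translates $\tau^k\wt D_+$, $k\in\Z$, are pairwise disjoint.
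\item The disks $\wt D_-$ and $\tau\wt D_+$ meet in exactly one point. It is interior to both, and the intersection is transverse.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\wt D_+\subset\{|x|\le3\}$, in (1) we need only compare $\wt D_+$ with $\tau\wt D_+$. So both parts concern the equation $f_\pm(u,v)=\tau f_+(u',v')$.

The first coordinate gives $u'=u-5$, so $u\in[2,3]$. The second gives $v'=ve^{5i}$, so $v=v'=0$ because $e^{5i}\notin\R$. In terms of the odd function $\phi(u)=u(9-u^2)$, the third now reads
\[
\phi(5-u)\pm\phi(u)=0
\]
(see Figure~\ref{fig:cores}). Both $u$ and $5-u$ lie in $[2,3]$, where $\phi'<0$ and $\phi$ decreases to $\phi(3)=0$. Hence there is no solution for the plus sign, and $u=5/2$ is the only solution for the minus sign.

At that point, with $s=\phi'(5/2)\ne0$, the tangent planes of $\wt D_-$ and $\tau\wt D_+$ have bases
\[
(1,0,-s),\ (0,e^{5i/2},0)\qquad\text{and}\qquad(1,0,s),\ (0,e^{-5i/2},0).
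\]
These four vectors span $\R^4$.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[xscale=.85,yscale=.09]
\draw[gray,->] (-3.5,0)--(8.6,0) node[right]{$x$};
\draw[thick,domain=-3:3,samples=60] plot (\x,{\x*(9-\x*\x)});
\draw[thick,dashed,domain=-3:3,samples=60] plot (\x,{-\x*(9-\x*\x)});
\draw[thick,domain=-3:3,samples=60] plot ({\x+5},{\x*(9-\x*\x)});
\node at (2.5,-6.875) {$\bullet$};
\node at (-1.7,14.5) {$\wt D_-$};
\node at (1.7,14.5) {$\wt D_+$};
\node at (6.7,14.5) {$\tau\wt D_+$};
\end{tikzpicture}
\caption{The arcs $v=0$ of the three disks, drawn in the $(x,t)$-plane. The intersection point of Lemma~\ref{lem:disks}(2) is marked.}\label{fig:cores}
\end{figure}

\section{A homotopy obstruction}\label{sec:obstruction}

\begin{lemma}\label{lem:obstruction}
Let $A,A'$ be disjoint smooth 2-disks in a 4-manifold $W$ without boundary, and let $B\subset W\setminus\partial A'$ be a smooth 4-ball. Suppose that $\partial A$ bounds a smooth disk $E\subset\Int B$ that meets $A'$ transversely in exactly one point. Then every map homotopic in $W\setminus(\partial A\cup\partial A')$ to the inclusion of $\partial B$ meets both $A$ and $A'$.
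\end{lemma}

\begin{proof}
Suppose that some such homotopy ends at a map missing one of $A,A'$. Let $Z$ be the 4-ball $B\cup(\partial B\times[0,1])$, and let $G\colon Z\to W$ be the inclusion on $B$ and the homotopy on the collar. Then
\[
G^{-1}(\partial A)=\partial E,\qquad G^{-1}(\partial A')=\emptyset,\qquad G(\partial Z)\text{ misses one of }A,A'.
\]
By compactness, these properties survive small perturbations of $G$ that are fixed on a given neighborhood of $E$. Near $E$ the map $G$ is a local diffeomorphism, so we may assume that $G$ and $G|_{\partial Z}$ are smooth and transverse to $A$ and $A'$.

Now $F=G^{-1}(A)$ and $F'=G^{-1}(A')$ are disjoint compact surfaces with
\[
\partial F=\partial E\cup(F\cap\partial Z),\qquad \partial F'=F'\cap\partial Z.
\]
Thus $E+F$ and $F'$ are mod 2 cycles in $(Z,\partial Z)$, and one of them misses $\partial Z$. They meet only at the transverse point $E\cap A'$, so their intersection number is odd. But the intersection pairing $H_2(Z;\Z/2)\times H_2(Z,\partial Z;\Z/2)\to\Z/2$ vanishes, since $Z$ is a ball.
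\end{proof}

\section{Constructing the two spheres}\label{sec:construct}

We recall the statement to be proved.

\begin{mainthm}
For $m\ge1$ and $n\ge0$, the unlink $L=L_{m,n}$ has smooth splitting spheres $S_+$ and $S_-$ such that the inclusion of $S_-$ is not homotopic in $S^4\setminus L$ to any map into $S_+$.
\end{mainthm}

\begin{proof}
Let $L_2\subset S^4$ be the boundary of a genus-$n$ handlebody, and put $Y=S^4\setminus L_2$. Identify $T=\R^4/\langle\tau\rangle\cong S^1\times\R^3$ with an open tubular neighborhood in $Y$ of a meridian of $L_2$. The reflection $\rho$ descends to $T$. By Lemma~\ref{lem:disks}(1), the disks $\wt D_\pm$ project to embedded disks $D_+$ and $D_-=\rho(D_+)$ in $T$, with common boundary $c\subset\{t=0\}$. Thicken $D_+$ to a smooth 4-ball $B_+\subset T$ containing $D_+$ in its interior, and set
\[
B_-=\rho(B_+),\qquad S_\pm=\partial B_\pm.
\]

In the 3-manifold $\{t=0\}\cap\Int B_+$, choose a thin solid torus with $c$ as a longitude on its boundary. Attach $m-1$ small 1-handles away from $c$ to obtain a genus-$m$ handlebody $H$. Let $L_1=\partial H$, so that $c\subset L_1$. Since $\rho$ fixes $H$, both balls contain $H$ in their interiors. Both miss $L_2$, so $S_+$ and $S_-$ are splitting spheres for $L=L_1\sqcup L_2$.

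By the disk theorem, an isotopy of $S^4$ fixing $L_2$ carries $B_+$, and $H$ with it, to a small round ball disjoint from the handlebody bounded by $L_2$. Hence $L$ is the unlink $L_{m,n}$. The disk theorem also shows that the closed complements of $B_\pm$ in $S^4$ are smooth balls.

The meridian generates $H_1(Y)\cong\Z$, so in the infinite cyclic cover $p\colon\wt Y\to Y$ we have $p^{-1}(T)=\R^4$, and $\tau$ extends to a generator of the deck group. Let $\wt B_-$ be the lift of $B_-$ containing $\wt D_-$. It misses $\tau\wt c$, which lies in the disjoint lift $\tau\wt B_-$. By Lemma~\ref{lem:disks}, the hypotheses of Lemma~\ref{lem:obstruction} hold for
\[
W=\wt Y,\qquad A=\wt D_+,\qquad A'=\tau\wt D_+,\qquad B=\wt B_-,\qquad E=\wt D_-.
\]

Suppose that the inclusion of $S_-$ were homotopic in $S^4\setminus L$ to a map into $S_+$. Lift this homotopy to one starting at the inclusion of $\partial\wt B_-$. The lift avoids $\partial A\cup\partial A'$ because $c\subset L_1$. Its final map misses $A\cup A'$ because $S_+$ misses $D_+$. This contradicts Lemma~\ref{lem:obstruction}.
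\end{proof}

Winding $T$ several times around $L_2$ produces more spheres. As in \cite{KNT}, one obtains an infinite family.

\begin{corollary}\label{cor:infinite}
For $m\ge1$ and $n\ge0$, the unlink $L=L_{m,n}$ has infinitely many smooth splitting spheres, no two of which are homotopic in $S^4\setminus L$ under any parametrizations.
\end{corollary}

\begin{proof}
Keep the notation above. For $k\ge1$, choose an orientation-preserving embedding $e_k\colon T\to Y$ onto a tubular neighborhood of a circle, taking the meridian class in $H_1(T)$ to $k$ times the meridian class in $H_1(Y)$. By the disk theorem, we may assume that $e_k$ is the inclusion on $B_+$. Then $e_k$ fixes $L_1$ and $D_+$, and $\Sigma_k=e_k(S_-)$ is a splitting sphere for $L$.

Let $A_i=\tau^i\wt D_+\subset\wt Y$. Each component of $p^{-1}(e_k(T))$ is a copy of the universal cover $\R^4$ of $T$. It contains the disks $A_i$ with $i$ in one residue class modulo $k$, and it misses the others. In the component containing $A_0$, the disks $A_0,A_k$ play the roles of $\wt D_+,\tau\wt D_+$. So, as before, $\Sigma_k$ has a lift that cannot be homotoped off either $A_0$ or $A_k$ in $\wt Y\setminus p^{-1}(c)$. If $j>k$, then $k\not\equiv0\pmod j$, so every lift of $\Sigma_j$ misses one of these two disks. Hence the inclusion of $\Sigma_k$ is not homotopic in $S^4\setminus L$ to a map into $\Sigma_j$.
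\end{proof}

\begin{remark}
We used that $L_2$ bounds a handlebody only to identify $L$ as an unlink. Both proofs therefore apply to the split union of an unknotted surface of positive genus with any smooth, closed, connected, orientable surface.
\end{remark}

\end{document}
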